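\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gh}{\widehat G}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}

\begin{document}
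\title{The local character of G-closure without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.} We consider mixtures of finitely many materials whose energy densities have $p$-growth and need not be convex. For $p>1$ we prove that a function is an effective energy density if and only if, at almost every point, it is a pointwise limit of periodically homogenized densities with the prescribed volume fractions. This settles the case left open by Babadjian and Barchiesi. It follows from the continuity of the homogenization formula with respect to $\Gamma$-convergence. For $p=1$ this continuity fails. Using periodicity cells with fractal boundary, we show that locality still holds when the phases have recession functions. A counter-example shows that this assumption cannot be removed.

\medskip
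\noindent{\bf R\'esum\'e.} Nous consid\'erons des m\'elanges de mat\'eriaux dont les densit\'es d'\'energie, non n\'ecessairement convexes, sont \`a croissance $p$. Pour $p>1$, les densit\'es effectives sont exactement celles qui, en presque tout point, sont limites de densit\'es obtenues par homog\'en\'eisation p\'eriodique \`a fractions volumiques prescrites. Pour $p=1$, des cellules \`a bord fractal permettent d'\'etablir la localit\'e lorsque les phases ont des fonctions de r\'ecession. Un contre-exemple montre que cette hypoth\`ese ne peut \^etre supprim\'ee.

\medskip
\noindent{\bf Keywords:} $G$-closure, homogenization, $\Gamma$-convergence, quasiconvexity, Lipschitz truncation, linear growth, porous sets.

\smallskip
\noindent{\bf 2020 M.S.C.:} 35B27, 49J45, 74Q05, 74Q15.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\noindent The $G$-closure problem asks which effective behaviors can be produced by mixing given materials in given proportions. An explicit answer is rarely available. Most of what is known rests on a \emph{locality property}: near almost every point, an arbitrary composite can be approximated by periodic ones, for which there is a homogenization formula. This property goes back to {\sc Lurie} and {\sc Cherkaev} \cite{LC} and {\sc Tartar} \cite{T}. It was proved for general linear conductors by {\sc Dal Maso} and {\sc Kohn} (see \cite[Chapter 2]{A}), and for monotone operators by {\sc Raitums} \cite{R}.

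In nonlinear elasticity the materials are described by energy densities $W^{(1)},\dots,W^{(N)}$ with $p$-growth. A mixture $\chi$ has density $W_\chi(x,\xi)=\sum_i\chi^{(i)}(x)W^{(i)}(\xi)$, and effective densities are defined through $\Gamma$-convergence. If $\chi$ is periodic with unit cell $Q$, the effective density is given by the formula of {\sc Braides} \cite{B85} and {\sc M\"uller} \cite{M},
\begin{equation}\label{intro}
(W_\chi)_\ho(\xi)=\inf_{j\ge1}\ \inf\Big\{\fint_{jQ}W_\chi(y,\xi+\nabla\phi)\,dy:\ \phi\in W^{1,p}_{\rm per}(jQ;\R^m)\Big\}.
\end{equation}
Let $G_\theta$ be the pointwise closure of the set of these functions, when $\chi$ has volume fractions $\theta$. {\sc Babadjian} and {\sc Barchiesi} \cite[Theorem 5.1]{BB} proved that, for $p>1$ and \emph{convex} phases, $W^*$ is an effective density with local volume fractions $\theta(x)$ if and only if $W^*(x,\cdot)\in G_{\theta(x)}$ for a.e.\ $x$. Convexity allows one to take $j=1$ in \eqref{intro}. Without it, deformations with a period of many cells may have less energy \cite{M}, and the results of \cite{BB} only reduce the problem to effective densities independent of $x$.

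To our knowledge the nonconvex case has remained open. {\sc Gloria} and {\sc Neukamm} \cite{GN} obtained a locality property at the identity, for densities with a quadratic expansion there. {\sc Bukal} and {\sc Vel\v ci\'c} \cite{BV} treated the quadratic energies arising in dimension reduction, and recorded the nonconvex problem as open. The closure theorems of \cite{JS,BDL} do apply to nonconvex energies, but they compare integrands which are close in the mean.

\medskip
Our first result, Theorem \ref{main}, removes the convexity assumption for every $p>1$. It is a consequence of a general fact, Theorem \ref{cont}: if the functionals with densities $f_k$ $\Gamma$-converge on $Q$ to the one with density $f$, then $(f_k)_\ho\to f_\ho$. We do not try to bound the number of cells in \eqref{intro}. Instead we show that almost optimal deformations can be chosen with a Lipschitz constant independent of the microstructure. Their restrictions to the single cells then form a compact family, on which $\Gamma$-convergence can be used uniformly.

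We then turn to the endpoint $p=1$, which is not covered by \cite{BB} even for convex phases. (For a localization principle in the related setting of discrete surface energies, see \cite{BK}.) Now the deformation may concentrate along the faces where the copies of $Q$ are joined, and Theorem \ref{cont} is false. We replace the cube by a cell whose boundary is built from the von Koch curve. Any deformation can be modified at small cost so that it carries almost no energy near such a boundary. This leads to Theorem \ref{linear}, which characterizes the effective densities for $p=1$ and $n\ge2$, provided the phases have recession functions. Convex phases always do. Without this assumption locality is false: Example \ref{counter} gives a two-phase composite that no sequence of periodic ones approximates. Energies with no upper growth bound, such as those enforcing $\det\nabla u>0$, are not treated here.

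\medskip
Section \ref{prel} fixes the notation and recalls the results we use. The case $p>1$ is proved in Section \ref{super}. Section \ref{interf} constructs the fractal cell, and Section \ref{lin} applies it to the case $p=1$. The counter-examples are collected in Section \ref{ce}.

\section{Notations and preliminaries}\label{prel}

\noindent We use the following notations:
\begin{itemize}
\item $\Omega\subset\R^n$ is bounded and open, $Q:=(0,1)^n$, and $|E|$ is the Lebesgue measure of $E$;
\item $\ell_\xi(x):=\xi x$ for $\xi\in\R^{m\times n}$, and deformations take values in $\R^m$;
\item $\Sigma_r:=\{x:\dist(x,\Sigma)<r\}$ for a closed set $\Sigma\subset\R^n$;
\item $C$ is a constant depending only on $n,m,p$ and the growth constants $\alpha$ below, while $C_\xi$ may also depend on $|\xi|$.
\end{itemize}

\subsection{$\Gamma$-convergence}
Fix $p\in[1,\infty)$ and positive numbers $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. The class $\F(\alpha,p,\Omega)$ consists of the Carath\'eodory functions $f:\Omega\times\R^{m\times n}\to[0,\infty)$ with
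\[
\alpha_1|\xi|^p-\alpha_2\le f(x,\xi)\le\alpha_3(1+|\xi|^p),
\]
and $\F(\alpha,p)$ is the subclass of those independent of $x$. For open $U$ we set
\[
I_f(u,U):=\int_Uf(x,\nabla u)\,dx,\qquad
\mm_f(\xi,U):=\inf\{I_f(u,U):u\in\ell_\xi+W^{1,p}_0(U)\}.
\]

\begin{definition}
Let $f,f_k\in\F(\alpha,p,\Omega)$. We call $f$ the \emph{effective energy density} of $\{f_k\}$ if, for every open $U\subseteq\Omega$ and every $u\in W^{1,p}(\Omega)$, the $\Gamma$-limit of $I_{f_k}(\cdot,U)$ at $u$, in the topology of $L^p(U)$, equals $I_f(u,U)$.
\end{definition}

The localization to all $U$, which is also used in \cite{BB}, makes $f$ unique. For $p=1$ nothing is required of the $\Gamma$-limit outside $W^{1,1}$.

\begin{remark}\label{std}
The following facts are standard; see \cite[Chapters 11 and 12]{BD}, \cite{D}, and also \cite{BFM} for $p=1$.
\begin{itemize}
\item[i)] Every sequence in $\F(\alpha,p,\Omega)$ has a subsequence with an effective density $f$. Moreover, $f(x,\cdot)$ is quasiconvex and $I_f(\cdot,\Omega)$ is $L^p$-lower semicontinuous on $W^{1,p}(\Omega)$.
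\item[ii)] Recovery sequences for $u$ on $U$ can be chosen in $u+W^{1,p}_0(U)$. In particular $\limsup_k\mm_{f_k}(\xi,U)\le\int_Uf(x,\xi)\,dx$.
\item[iii)] Replacing integrands by their quasiconvex envelopes in $\xi$ changes neither the effective densities nor the infima $\mm_f$. Quasiconvex functions in $\F(\alpha,1)$ are $C$-Lipschitz.
\end{itemize}
\end{remark}

\subsection{Periodic homogenization}
A function $f\in\F(\alpha,p,Q)$ is always extended periodically in $x$, and $f_\ho$ is defined as in \eqref{intro}. Then $f_\ho\in\F(\alpha,p)$ is quasiconvex, it is the effective density of $\{f(k\,\cdot,\cdot)\}$, and
\begin{equation}\label{asym}
f_\ho(\xi)=\lim_{t\to\infty}\frac{\mm_f(\xi,tU)}{|tU|}
\end{equation}
for every nonempty bounded open $U$ with $|\partial U|=0$ (see \cite[Chapter 14]{BD}). If $f\in\F(\alpha,p)$ is quasiconvex, then $f_\ho=f$.

\subsection{Mixtures}
Fix $W^{(1)},\dots,W^{(N)}\in\F(\alpha,p)$ and let $\Delta:=\{\theta\in[0,1]^N:\sum_i\theta^{(i)}=1\}$. We write $\X(\Omega)$ for the set of measurable maps from $\Omega$ to the vertices of $\Delta$, and $W_\chi:=\sum_i\chi^{(i)}W^{(i)}$. For $\theta\in\Delta$ we define:
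\begin{itemize}
\item $P_\theta:=\{(W_\chi)_\ho:\chi\in\X(Q),\ \int_Q\chi\,dx=\theta\}$, and its pointwise closure $G_\theta$;
\item $\Gh_\theta$, the set of pointwise limits of sequences $g_k\in P_{\theta_k}$ with $\theta_k\to\theta$;
\item $\G_\theta$, the set of $W^*\in\F(\alpha,p)$ which are the effective density of $\{W_{\chi_k}\}$ for some $\chi_k\in\X(Q)$ with $\chi_k\wto\theta$.
\end{itemize}
We shall use the part of \cite{BB} that does not need convexity.

\begin{theorem}[{\cite[Theorem 3.5, Lemma 3.2 and Section 5]{BB}}]\label{known}
Let $p>1$, $\theta\in L^\infty(\Omega;\Delta)$ and $W^*\in\F(\alpha,p,\Omega)$. Then $W^*$ is the effective density of $\{W_{\chi_k}\}$ for some $\chi_k\wto\theta$ if and only if $W^*(x,\cdot)\in\G_{\theta(x)}$ for a.e.\ $x$. For constant $\theta$ one has $G_\theta\subseteq\G_\theta$, and each element of $\G_\theta$ is generated by a sequence with $\int_Q\chi_k\,dx=\theta$ for all $k$.
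\end{theorem}

\section{G-closure in the superlinear case}\label{super}

\noindent In this section $p>1$. The first lemma uses the Lipschitz truncation of \cite{AF}, in the spirit of the Decomposition Lemma of \cite{FMP}. What matters is that the bound depends neither on $f$ nor on the period.

\begin{lemma}\label{lip}
Given $\xi$ and $\delta>0$, there is $M$ with the following property. For every $f\in\F(\alpha,p,Q)$ there are $j\ge1$ and a $jQ$-periodic Lipschitz map $\phi$ such that
\[
|\xi+\nabla\phi|\le M,\qquad\fint_{jQ}f(y,\xi+\nabla\phi)\,dy\le f_\ho(\xi)+\delta.
\]
\end{lemma}

\begin{proof}
We may assume $\delta\le1$. Choose $j$ and $\psi\in W^{1,p}_{\rm per}(jQ)$ with mean energy at most $f_\ho(\xi)+\delta/2$, so that $\fint_{jQ}|\nabla\psi|^p\le C_\xi$. Let $h$ be the Hardy--Littlewood maximal function of $|\nabla\psi|$. It is periodic, and the maximal inequality on the torus gives $\fint_{jQ}h^p\le C_\xi$. By scaling, the constant is independent of $j$. Since $\sum_{l\ge0}2^{lp}1_{\{h>2^l\}}\le Ch^p$, for every integer $L\ge1$ there is $\lambda\in\{1,2,\dots,2^{L-1}\}$ such that
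\[
\lambda^p\,|\{h>\lambda\}\cap jQ|\le C_\xi\,j^n/L.
\]
Up to a null set, $\psi$ is $C\lambda$-Lipschitz on the periodic set $\{h\le\lambda\}$. McShane's formula, applied to each component, extends it to a periodic $C\lambda$-Lipschitz map $\phi$ (take $\phi=0$ if that set is null). We have $\nabla\phi=\nabla\psi$ a.e.\ on $\{h\le\lambda\}$. As $f\ge0$ and $\lambda\ge1$,
\[
\fint_{jQ}f(y,\xi+\nabla\phi)\,dy\le\fint_{jQ}f(y,\xi+\nabla\psi)\,dy+\frac{C_\xi}{L}.
\]
It remains to take $L\ge2C_\xi/\delta$ and $M:=|\xi|+C2^L$.
\end{proof}

\begin{lemma}\label{cell}
Let $f\in\F(\alpha,p,Q)$ be the effective density of $\{f_k\}$, and let $M,\delta>0$. If $k$ is large enough, then for every $u\in W^{1,\infty}(Q)$ with $|\nabla u|\le M$ there is $v\in u+W_0^{1,p}(Q)$ with $I_f(v,Q)\le I_{f_k}(u,Q)+\delta$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for maps $u_k$, along a subsequence. After subtracting constants and extracting again, $u_k\to u$ uniformly and $|\nabla u|\le M$. Let $\zeta\in C_c^\infty(Q;[0,1])$ and $v_k:=u_k+\zeta(u-u_k)$. Then $|\nabla v_k|\le M+o(1)$, and the liminf inequality gives
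\[
\limsup_kI_f(v_k,Q)\le I_f(u,Q)+\alpha_3(1+M^p)|Q\cap\{\zeta<1\}|,\qquad I_f(u,Q)\le\liminf_kI_{f_k}(u_k,Q).
\]
This is a contradiction if $|Q\cap\{\zeta<1\}|$ is small.
\end{proof}

\begin{theorem}\label{cont}
Let $p>1$ and let $f\in\F(\alpha,p,Q)$ be the effective density of $\{f_k\}\subset\F(\alpha,p,Q)$. Then $(f_k)_\ho\to f_\ho$ pointwise.
\end{theorem}

\begin{proof}
Fix $\xi$ and $\delta$, and let $M$ be given by Lemma \ref{lip}. Let $k$ be large enough for Lemma \ref{cell}, and let $j,\phi$ be given by Lemma \ref{lip} for $f_k$. Apply Lemma \ref{cell} to $\ell_\xi+\phi$ in each of the $j^n$ unit cells of $jQ$. The boundary values on the cells are preserved, so we obtain a map $v\in\ell_\xi+W^{1,p}_{\rm per}(jQ)$ with
\[
f_\ho(\xi)\le j^{-n}I_f(v,jQ)\le j^{-n}I_{f_k}(\ell_\xi+\phi,jQ)+\delta\le(f_k)_\ho(\xi)+2\delta.
\]
Conversely, fix $j$ and $\phi\in W^{1,p}_{\rm per}(jQ)$. In each unit cell take a recovery sequence for $\ell_\xi+\phi$ with the same boundary values. Gluing them gives $\limsup_k(f_k)_\ho(\xi)\le j^{-n}I_f(\ell_\xi+\phi,jQ)$, and we take the infimum over $j$ and $\phi$.
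\end{proof}

We can now prove the locality property for arbitrary phases.

\begin{theorem}\label{main}
Let $p>1$, $W^{(1)},\dots,W^{(N)}\in\F(\alpha,p)$ and $\theta\in L^\infty(\Omega;\Delta)$. For $W^*\in\F(\alpha,p,\Omega)$ the following are equivalent:
\begin{itemize}
\item[i)] $W^*$ is the effective density of $\{W_{\chi_k}\}$ for some $\chi_k\in\X(\Omega)$ with $\chi_k\wto\theta$;
\item[ii)] $W^*(x,\cdot)\in G_{\theta(x)}$ for a.e.\ $x\in\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{known} it suffices to show that $\G_\theta\subseteq G_\theta$ for constant $\theta$. Let $W^*\in\G_\theta$ be generated by mixtures with $\int_Q\chi_k\,dx=\theta$. Then $(W_{\chi_k})_\ho\in P_\theta$, and Theorem \ref{cont} gives $(W_{\chi_k})_\ho\to(W^*)_\ho$. Since $W^*$ is quasiconvex, $(W^*)_\ho=W^*$.
\end{proof}

\begin{remark}
The closure cannot be omitted, by \cite[Example 5.2]{BB}. Lemma \ref{lip} also shows that changing $\chi$ on a set of small measure changes $(W_\chi)_\ho(\xi)$ little, uniformly in $\chi$. Hence $\Gh_\theta=G_\theta$ when $p>1$.
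\end{remark}

\section{Negligible interfaces}\label{interf}

\noindent From now on $p=1$ and $n\ge2$. Lipschitz truncation no longer applies, and we need another way to remove the energy lying near the boundaries of the cells. Porosity is a classical criterion for the removability of sets for Sobolev functions \cite{K}. The variant below is modelled on the porosity on lines of \cite{Co}, and it allows sets that disconnect the space.

\begin{definition}
A closed set $\Sigma\subset\R^n$ is \emph{porous on hyperplanes} if there is $c\in(0,1]$ such that every closed $(n-1)$-dimensional disc of radius $r\le1$ contains a point at distance at least $cr$ from $\Sigma$.
\end{definition}

Closed subsets inherit this property. So do finite unions: one finds a smaller disc away from the first set, inside it a disc away from the second, and so on.

\begin{lemma}\label{koch}
There are a closed $\Z^n$-periodic set $\Sigma$, porous on hyperplanes and with $|\Sigma|=0$, and a bounded open set $D$, such that $\{D+z\}_{z\in\Z^n}$ is a partition of $\R^n\setminus\Sigma$. In particular $\partial D\subseteq\Sigma$ and $|D|=1$.
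\end{lemma}

\begin{proof}
Let $K\subset\R^2$ be the von Koch curve joining $0$ to $e_2$. It is a simple arc of measure zero. Every subarc contains a similar copy of $K$, so $K$ contains no segment. For each $l\ge0$, $K$ is a union of isometric copies of $3^{-l}K$, built on distinct edges of a triangular lattice of mesh $3^{-l}$.

If $K$ were not porous on lines, there would be segments of length $2r_j\le2$ contained in $K_{r_j/j}$. Magnify them by the power of $3$ that brings $r_j$ into $(1/3,1]$. Only a bounded number of isometric copies of $K$ come within distance $1$ of each magnified segment. In the limit, up to translations, we find a segment covered by finitely many such copies. By Baire's theorem one of them contains a segment, a contradiction. Thus $K$ is porous on lines. So is $K':=K+\Z^2$, since a bounded number of translates come near any segment of length at most $2$.

The set $K+\Z e_2$ is a simple curve in a vertical strip of width $\sqrt3/6$. Let $S$ be the open region between this curve and its translate by $e_1$. Then $S+e_2=S$, and the sets $S+ae_1$, $a\in\Z$, partition $\R^2\setminus K'$. With $\pi_i(x):=(x_i,x_{i+1})$ and $x_{n+1}:=x_1$, define
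\[
\Sigma:=\bigcup_{i=1}^n\pi_i^{-1}(K'),\qquad D:=\bigcap_{i=1}^n\pi_i^{-1}(S).
\]
The set $D$ is bounded, and $D+z=\bigcap_i\pi_i^{-1}(S+z_ie_1)$, which gives the partition. An $(n-1)$-dimensional disc has a diameter parallel to the plane spanned by $e_i$ and $e_{i+1}$. Hence each $\pi_i^{-1}(K')$ is porous on hyperplanes, and so is $\Sigma$.
\end{proof}

\begin{lemma}\label{poinc}
Let $\Sigma$ be porous on hyperplanes and $\e>0$. There is $\kappa\in(0,1/2)$ such that, for every ball $B$ of radius $r\le1$ and every $u\in W^{1,1}(B)$ with mean value $u_B$,
\[
\frac1r\int_B|u-u_B|\,dx\le\e\int_B|\nabla u|\,dx+\frac1\kappa\int_{B\setminus\Sigma_{\kappa r}}|\nabla u|\,dx.
\]
\end{lemma}

\begin{proof}
Suppose not, and rescale to the unit ball $B$. We obtain sets $\Sigma^j$, porous with the same constant $c$, and maps $u_j$ of mean zero such that
\[
\int_B|u_j|=1,\qquad\int_B|\nabla u_j|\le\frac1\e,\qquad\int_{B\cap\{d_j\ge1/j\}}|\nabla u_j|\le\frac1j,
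\]
where $d_j:=\min\{\dist(\cdot,\Sigma^j),1\}$. Along a subsequence, $d_j\to d$ locally uniformly and $u_j\to u$ in $L^1(B)$. The function $d$ is $1$-Lipschitz, and each disc of radius $r\le1$ contains a point where $d\ge cr$. The map $u\in BV(B)$ is not constant, and $|Du|(B\cap\{d>0\})=0$.

By the coarea formula, some superlevel set $E$ of a component of $u$ has finite, positive perimeter in $B$, and $d=0$ on the support of $|D1_E|$. Take a point of the reduced boundary of $E$. By De Giorgi's blow-up theorem \cite[Theorem 3.59]{AFP}, the tangent disc of radius $r$ at this point lies within distance $o(r)$ of that support. So $d=o(r)$ on the disc, a contradiction.
\end{proof}

Since $\kappa$ is the same at all scales, we can choose a scale at which the last term is small.

\begin{lemma}\label{remove}
Let $\Sigma$ be porous on hyperplanes and $\delta\in(0,1)$. There is $r>0$ with the following property. For every $u\in W^{1,1}(\Sigma_\delta)$ there are an open set $A$, with $\Sigma_r\subseteq A\subseteq\Sigma_{\delta/2}$, and $v\in W^{1,1}(\Sigma_\delta)$ such that $v=u$ outside $A$ and
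\[
\int_A\big(|\nabla v|+|v-u|\big)\,dx\le\delta\int_{\Sigma_\delta}|\nabla u|\,dx.
\]
Moreover, $v$ vanishes at distance greater than $\delta$ from the support of $u$.
\end{lemma}

\begin{proof}
Let $s\le\delta/4$ and let $\varrho_s$ be a standard mollifier supported in $B_s(0)$. Set
\[
A:=\Sigma_{2s},\qquad\zeta:=\min\{1,(2-\dist(\cdot,\Sigma)/s)^+\},\qquad v:=u+\zeta(u*\varrho_s-u).
\]
Cover $A$ by the balls $B_s(y)$, where $y$ runs over a maximal $s$-separated subset of $A$. The balls $B:=B_{2s}(y)$ lie in $\Sigma_{4s}$ and have bounded overlap, and
\[
\int_{B_s(y)}\Big(|\nabla(u*\varrho_s)|+\frac{|u*\varrho_s-u|}s\Big)\le\frac Cs\int_B|u-u_B|.
\]
We apply Lemma \ref{poinc} and sum. Since $\zeta=1$ on $\Sigma_s\supseteq\Sigma_{2\kappa s}$, we get
\[
\int_A\big(|\nabla v|+|v-u|\big)\le C\e\int_{\Sigma_\delta}|\nabla u|+\frac C\kappa\int_{\Sigma_{4s}\setminus\Sigma_{2\kappa s}}|\nabla u|.
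\]
Fix $\e$ with $C\e\le\delta/2$, and then an integer $L\ge2C/(\kappa\delta)$. For the values $s_l:=(\kappa/2)^l\delta/4$, $0\le l<L$, the sets in the last integral are disjoint. One of them therefore carries at most $1/L$ of $\int_{\Sigma_\delta}|\nabla u|$. We choose that value of $s$, and the lemma holds with $r:=s_L$.
\end{proof}

\section{G-closure in the linear growth case}\label{lin}

\noindent In this section we assume that the phases have recession functions:
\begin{equation}\label{R}
W^{(i)}(t\xi)/t\ \text{ converges as }t\to\infty,\text{ uniformly for }|\xi|=1,\quad i=1,\dots,N.\tag{R}
\end{equation}
This is automatic for convex phases.

\begin{theorem}\label{linear}
Let $n\ge2$, let $W^{(1)},\dots,W^{(N)}\in\F(\alpha,1)$ satisfy \eqref{R}, and let $\theta\in L^\infty(\Omega;\Delta)$. For $W^*\in\F(\alpha,1,\Omega)$ the following are equivalent:
\begin{itemize}
\item[i)] $W^*$ is the effective density of $\{W_{\chi_k}\}$ for some $\chi_k\in\X(\Omega)$ with $\chi_k\wto\theta$;
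\item[ii)] $W^*(x,\cdot)\in\Gh_{\theta(x)}$ for a.e.\ $x\in\Omega$, and $I_{W^*}(\cdot,\Omega)$ is $L^1$-lower semicontinuous on $W^{1,1}(\Omega)$.
\end{itemize}
Moreover, $\Gh_\theta=G_\theta$ for every $\theta\in\Delta$ with positive components.
\end{theorem}

Example \ref{thin} shows that both differences with Theorem \ref{main} are necessary.

\subsection{Convergence of minima}
By \eqref{R}, for every $\e>0$ there is $c_\e$ such that each $f=W_\chi$ satisfies
\begin{equation}\label{amp}
|\lambda^{-1}f(x,\lambda\xi)-f(x,\xi)|\le\e|\xi|+c_\e\quad\text{for all }\lambda\ge1,\ \xi\in\R^{m\times n}.
\end{equation}
Almost minimizers of $\mm_f(\xi,U)$ satisfy $\int_U|\nabla u|\le C(1+|\xi|)|U|$. The same is true of almost minimizers of $\mm_f(\lambda\xi,U)$ divided by $\lambda$. Hence \eqref{amp} holds, with larger constants $c_\e$, for the functions $\mm_f(\cdot,U)/|U|$ and for their pointwise limits. In particular it holds for the quasiconvex envelopes of the phases and for the elements of $\Gh_\theta$. We fix these constants and use only \eqref{amp} from now on. By Remark \ref{std} (iii), we may assume that the phases are quasiconvex. All the integrands below are then $C$-Lipschitz in $\xi$.

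For $\theta\in\Delta$, let $\M_\theta$ be the set of $g\in\F(\alpha,1)$ for which there are $\chi_k\in\X(\R^n)$, $\chi_k\wto\theta$, such that $f_k:=W_{\chi_k}$ satisfy
\begin{equation}\label{min}
\mm_{f_k}(\xi,U)\to g(\xi)|U|\quad\text{for all $\xi$ and all bounded open $U$ with }|\partial U|=0.
\end{equation}
Such a $g$ satisfies \eqref{amp}. It is also quasiconvex, as one sees by gluing almost minimizers on the simplices of a piecewise affine test function.

For $U'\subseteq U$ we have $\mm_f(\xi,U)\le\mm_f(\xi,U')+C_\xi|U\setminus U'|$. So it is enough to check \eqref{min} for rational $\xi$ and for finite unions of rational cubes, and diagonal arguments are available. In particular \eqref{asym} gives $\Gh_\theta\subseteq\M_\theta$.

The next lemma follows the covering argument of \cite{DMM,BFM}.

\begin{lemma}\label{blow}
If condition (i) of Theorem \ref{linear} holds, then $W^*(x,\cdot)\in\M_{\theta(x)}$ for a.e.\ $x\in\Omega$.
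\end{lemma}

\begin{proof}
Let $f_k:=W_{\chi_k}$. Passing to a subsequence, we may assume that $\mm(\xi,q):=\lim_k\mm_{f_k}(\xi,q)$ exists for all rational $\xi$ and all rational cubes $q\subseteq\Omega$. Fix such a $\xi$ and $\delta>0$. Let $Z$ be the set of points that lie in arbitrarily small rational cubes $q$ with
\[
\mm(\xi,q)<\int_qW^*(y,\xi)\,dy-\delta|q|.
\]
Suppose that $Z$ has outer measure $2\beta>0$. For each $\eta>0$, Vitali's theorem gives finitely many disjoint such cubes, of diameter less than $\eta$ and total measure at least $\beta$. Glue almost minimizers in these cubes with a recovery sequence for $\ell_\xi$, having boundary values $\ell_\xi$, in the rest of $\Omega$. By Poincar\'e's inequality, the resulting maps satisfy
\[
\limsup_k\|u_k-\ell_\xi\|_{L^1}\le C_\xi|\Omega|\eta,\qquad\limsup_kI_{f_k}(u_k,\Omega)\le I_{W^*}(\ell_\xi,\Omega)-\delta\beta.
\]
A diagonal sequence as $\eta\to0$ contradicts the liminf inequality. So $Z$ is null.

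Let $x$ lie outside these null sets, for all rational $\xi$ and $\delta$. Assume also that $x$ is a Lebesgue point of $\theta$ and of $W^*(\cdot,\xi)$ for all rational $\xi$. Given $U$ as in \eqref{min}, put $U^\rho:=x+\rho U$, and choose a rational cube $q\supseteq U^\rho\cup\{x\}$ of side $O(\rho)$. We have $\mm_{f_k}(\xi,q)\le\mm_{f_k}(\xi,U^\rho)+\mm_{f_k}(\xi,q\setminus\overline{U^\rho})$. Hence Remark \ref{std} (ii) gives
\[
\int_{U^\rho}W^*(y,\xi)\,dy-o(\rho^n)\le\liminf_k\mm_{f_k}(\xi,U^\rho)\le\limsup_k\mm_{f_k}(\xi,U^\rho)\le\int_{U^\rho}W^*(y,\xi)\,dy.
\]
A diagonal sequence $\chi_{k_j}(x+\rho_j\,\cdot)$, extended arbitrarily to $\R^n$, therefore converges weakly* to $\theta(x)$ and satisfies \eqref{min} with $g=W^*(x,\cdot)$.
\end{proof}

Condition \eqref{min} involves only affine data. We now show, by the blow-up method of \cite{FM}, that it also controls concentrations.

\begin{lemma}\label{bv}
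Assume \eqref{min}. Let $U$ be a smooth bounded open set, and let $u_k\to u$ in $L^1(U)$ with $\sup_k\|\nabla u_k\|_{L^1(U)}<\infty$. Then there are $w_i\in C^1(U)$ such that $w_i\to u$ in $L^1_{\rm loc}(U)$ and $\lim_iI_g(w_i,U)\le\liminf_kI_{f_k}(u_k,U)$.
\end{lemma}

\begin{proof}
We may assume that the liminf is a limit and that $f_k(x,\nabla u_k)\,dx\wto\mu$ as measures on $U$. Let $g^\infty(\xi):=\limsup_{t\to\infty}g(t\xi)/t$, which is a limit when $\xi$ has rank one. By \cite{ADM}, the $L^1_{\rm loc}$-relaxation of $I_g(\cdot,U)$ from $C^1(U)$, evaluated at $u\in BV(U)$, is the total mass of the right-hand side of
\begin{equation}\label{mu}
\mu\ge g(\nabla u)\,dx+g^\infty\Big(\frac{dD^su}{d|D^su|}\Big)|D^su|.
\end{equation}
So it suffices to prove \eqref{mu}.

Let $R\Subset U$ be a rectangular box of any orientation, let $\zeta\in C_c^1(R;[0,1])$, and let $S$ be the closure of $R\cap\{\zeta<1\}$. Let $\ell$ be affine with gradient $\xi$. Using $\ell+\zeta(u_k-\ell)$ as a competitor in \eqref{min}, we get
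\begin{equation}\label{box}
g(\xi)|R|\le\mu(\overline R)+C\Big(\mu(S)+(1+|\xi|)|S|+\int_R|\nabla\zeta||u-\ell|\,dx\Big).
\end{equation}
At a.e.\ $x_0$, the map $u$ is differentiable in the $L^1$ sense and $\mu$ has a finite density $c$. Apply \eqref{box} to cubes shrinking to $x_0$, with a fixed rescaled cut-off and with the tangent map $\ell$. Then let $|S|/|R|\to0$. This gives $g(\nabla u(x_0))\le c$.

At $|D^su|$-a.e.\ $x_0$ the following facts hold. The polar of $Du$ is $a\otimes\nu$ with $|a|=|\nu|=1$, by Alberti's theorem \cite{Al}. The derivative $c:=d\mu/d|Du|(x_0)$ is finite, and $r^{-n}|Du|(B_r(x_0))\to\infty$. Finally, $|Du|$ has a nonzero tangent measure $\tau$ on $\R^n$ \cite[Theorem 2.5]{P}. By differentiation of measures and $BV$ compactness, we may thus assume that there are $r_j\to0$, $T_j\to\infty$ and $b_j\in\R^m$ such that, locally in $\R^n$,
\[
\frac{u(x_0+r_jy)-b_j}{T_jr_j}\to a\,\vartheta(y\cdot\nu)\ \text{ in }L^1,\qquad\frac{\mu(x_0+r_j\,\cdot)}{T_jr_j^n}\wto c\,\tau.
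\]
Here $\vartheta$ is nondecreasing and not constant, and $\tau=|D(\vartheta(y\cdot\nu))|$.

Choose continuity points $\pm h$ of $\vartheta$ with $J:=\vartheta(h)-\vartheta(-h)>0$. Let $\gamma$ be the affine function equal to $\vartheta$ at $\pm h$, and let $s:=J/(2h)$ be its slope. In coordinates where $\nu=e_n$, take $R:=(-L,L)^{n-1}\times(-h,h)$. Let $\zeta$ be a product cut-off whose transition has width $1$ at the lateral faces and width $d$ at the other two. Apply \eqref{box} on $x_0+r_jR$, with $\ell(x_0+r_jy):=b_j+T_jr_j\gamma(y_n)a$. Divide by $T_jr_j^n$ and let $j\to\infty$:
\[
s\,g^\infty(a\otimes\nu)|R|\le c\,\tau(\overline R)+C\Big(c\,\tau(S)+s|S|+\int_R|\nabla\zeta||\vartheta(y_n)-\gamma(y_n)|\,dy\Big).
\]
Now divide by $(2L)^{n-1}$ and let $L\to\infty$, and then $d\to0$. The terms in parentheses disappear, because $\vartheta-\gamma$ is continuous and zero at $\pm h$. We obtain $Jg^\infty(a\otimes\nu)\le cJ$, which proves \eqref{mu}.
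\end{proof}

\subsection{Periodization on a fractal cell}
Let $\Sigma$ and $D$ be given by Lemma \ref{koch}. The following substitute for Lemma \ref{cell} holds for deformations of any size. It is the only step that needs \eqref{amp}.

\begin{lemma}\label{compare}
Assume \eqref{min}. Let $h_k\in\F(\alpha,1,D)$ be quasiconvex in $\xi$, satisfy \eqref{amp}, and be such that $h_k(\cdot,\xi)\to g(\xi)$ in $L^1(D)$ for every $\xi$. Let $D'\Subset D$ be open and $\delta\in(0,1)$. If $k$ is large enough, then for every $u\in W^{1,1}(D)$ there is $v\in u+W^{1,1}_0(D)$ with
\begin{equation}\label{cmp}
I_{h_k}(v,D)\le I_{f_k}(u,D)+\alpha_3\int_{D\setminus D'}(1+|\nabla u|)\,dx+\delta\int_D(1+|\nabla u|)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $M\ge1$. We first prove \eqref{cmp}, with the last term replaced by $\delta$, for all $u$ with $\|\nabla u\|_{L^1(D)}\le M$. Suppose that it fails for maps $u_k$, along a subsequence. Choose a smooth open set $U$ with $D'\Subset U\Subset D$. After subtracting a constant on each component of $U$ and extracting again, $u_k\to u$ in $L^1(U)$. Let $w_i$ be given by Lemma \ref{bv}. For large $i$ we have $\|\nabla w_i\|_{L^1(U)}\le CM$.

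Take $\zeta_1,\dots,\zeta_L\in C_c^\infty(U;[0,1])$, equal to $1$ on $D'$, such that the sets $S_l:=\{0<\zeta_l<1\}$ are disjoint. Choose $w=w_i$ with $i$ so large that
\[
I_g(w,U)\le\liminf_kI_{f_k}(u_k,U)+\frac1L,\qquad\sum_l\int_U|\nabla\zeta_l||w-u|\le\frac1L.
\]
Then choose $l$ with $\int_{S_l}|\nabla w|\le CM/L$. The map $v_k:=u_k+\zeta_l(w-u_k)$ satisfies
\[
I_{h_k}(v_k,D)\le\int_{\{\zeta_l=1\}}h_k(x,\nabla w)+\alpha_3\int_{D\setminus D'}(1+|\nabla u_k|)+\alpha_3\int_{S_l}\big(|\nabla w|+|\nabla\zeta_l||w-u_k|\big).
\]
The first integral tends to $\int_{\{\zeta_l=1\}}g(\nabla w)$, because $\nabla w$ is continuous on this compact set. The last one is at most $CM/L+o(1)$. For large $L$ we reach a contradiction.

\smallskip\noindent\textbf{Step 2.} Let $T:=\|\nabla u\|_{L^1(D)}>M$ and $\lambda:=T/M$. Step 1, applied to $u/\lambda$, gives a map $\tilde v$, and $\|\nabla\tilde v\|_{L^1(D)}\le CM$ by coercivity. Set $v:=\lambda\tilde v$. Using \eqref{amp} for both $h_k$ and $f_k$, we find
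\[
I_{h_k}(v,D)\le I_{f_k}(u,D)+\alpha_3\int_{D\setminus D'}|\nabla u|+\Big(C\e+\frac{2c_\e+\alpha_3+1}M\Big)T.
\]
The factor of $T$ is less than $\delta$ if we choose first $\e$ and then $M$, both independently of $k$ and $u$.
\end{proof}

\begin{proposition}\label{per}
We have $\M_\theta=\Gh_\theta$. If all components of $\theta$ are positive, then $\M_\theta=G_\theta$.
\end{proposition}

\begin{proof}
We know that $G_\theta\subseteq\Gh_\theta\subseteq\M_\theta$. Let $g\in\M_\theta$, with $\chi_k$ and $f_k$ as in \eqref{min}. Fix $\delta\in(0,1)$ and put $\omega:=\delta+|D\cap\Sigma_\delta|$, which tends to $0$ with $\delta$. Let $r$ be given by Lemma \ref{remove}. Choose a finite union of open cubes $D'$ with $D\setminus\Sigma_r\subseteq D'\Subset D$.

Let $\hat\chi_k$ be a $\Z^n$-periodic mixture equal to $\chi_k$ on $D'$. Its volume fractions are $\int_D\hat\chi_k$. If we also take $\hat\chi_k=\chi_k$ on $D\setminus D'$, they tend to $\theta$. If all components of $\theta$ are positive, then so are those of $\theta-\int_{D'}\chi_k$ for large $k$, and their sum is $|D\setminus D'|$. In that case we choose $\hat\chi_k$ on $D\setminus D'$ so that the volume fractions are exactly $\theta$. Writing $\hat f_k:=W_{\hat\chi_k}$, we claim that
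\begin{equation}\label{claim}
\limsup_k|(\hat f_k)_\ho(\xi)-g(\xi)|\le C_\xi\,\omega\quad\text{for every }\xi.
\end{equation}
The proposition then follows by a diagonal argument as $\delta\to0$.

Extending test functions from $W_0^{1,1}(D')$ periodically gives $(\hat f_k)_\ho(\xi)\le\mm_{f_k}(\xi,D')+C_\xi\omega$. By \eqref{min}, this is the upper bound in \eqref{claim}.

For the lower bound, fix $k$ large enough for Lemma \ref{compare} with $h_k=g$. Choose $\phi\in W_0^{1,1}(jQ)$, extended by zero, with $I_{\hat f_k}(\ell_\xi+\phi,jQ)\le\mm_{\hat f_k}(\xi,jQ)+1$. Then $\|\nabla\phi\|_{L^1}\le C_\xi j^n$. Lemma \ref{remove}, applied to $\phi$, gives a set $A$ and a map $\psi$, which we extend by $\phi$ outside $\Sigma_\delta$. Put $u:=\ell_\xi+\psi$. Let $O$ be the union of the cells $D+z$ that meet the unit neighborhood of $jQ$. Then $|O|=j^n+o(j^n)$ and
\[
\int_O(1+|\nabla u|)\le C_\xi|O|,\qquad\int_{O\cap A}(1+|\nabla u|)\le C_\xi\,\omega|O|.
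\]
Since $u=\ell_\xi+\phi$ outside $A$, it follows that
\[
I_{\hat f_k}(u,O)\le\mm_{\hat f_k}(\xi,jQ)+C_\xi\,\omega|O|+o(j^n).
\]
Apply Lemma \ref{compare} to $u(\cdot+z)$ for each cell of $O$. Recall that $f_k=\hat f_k$ on $D'$ and that $(D\setminus D')+z\subseteq A$. We obtain a map $v$ such that $v-\ell_\xi\in W^{1,1}(\R^n)$ vanishes a.e.\ outside $O$ and $I_g(v,O)\le I_{\hat f_k}(u,O)+C_\xi\,\omega|O|$. By quasiconvexity, $I_g(v,O)\ge g(\xi)|O|$. Dividing by $j^n$ and using \eqref{asym}, we get $g(\xi)\le(\hat f_k)_\ho(\xi)+C_\xi\,\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The last assertion and the implication (i)$\Rightarrow$(ii) follow from Lemma \ref{blow}, Proposition \ref{per} and Remark \ref{std} (i). We prove (ii)$\Rightarrow$(i) in three steps.

\smallskip\noindent\textbf{Step 1: construction of the mixture.} Fix $\eta\in(0,1)$. For $l\ge1$ choose $\delta_l>0$ with $\delta_l+|(\partial D)_{\delta_l}|\le2^{-l}\eta$. Let $r_l$ be given by Lemma \ref{remove} for the set $\partial D$ and the number $\delta_l$. Choose an open set $D_l'$ with $D\setminus(\partial D)_{r_l}\subseteq D'_l\Subset D$. Let $B$ be a ball centered at $0$ that contains the unit neighborhood of $D$.

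We say that a cell $E=x+\rho D\subseteq\Omega$ is \emph{good of order $l$} if $\rho\le\eta$ and there is $\chi\in\X(E)$ such that:
\begin{itemize}
\item[a)] for every $u\in W^{1,1}(E)$ there is $v\in u+W_0^{1,1}(E)$ with
\[
I_{W^*}(v,E)\le I_{W_\chi}(u,E)+\alpha_3\int_{E\setminus(x+\rho D_l')}(1+|\nabla u|)+\eta\int_E(1+|\nabla u|);
\]
\item[b)] $\mm_{W_\chi}(\xi,E)\le\int_EW^*(y,\xi)\,dy+\eta|E|$ whenever $|\xi|\le1/\eta$;
\item[c)] $|\int_E(\chi-\theta)\,dy|\le\eta|E|$.
\end{itemize}
For a.e.\ $x$ and every $l$, there are good cells with arbitrarily small $\rho$. Indeed, let $x$ be a Lebesgue point of $\theta$ and of $W^*(\cdot,\xi)$ for all rational $\xi$, with $g:=W^*(x,\cdot)\in\M_{\theta(x)}$. Take $\rho_k\to0$ and $h_k(y,\xi):=W^*(x+\rho_ky,\xi)$, and rescale the mixtures in \eqref{min} to $x+\rho_kD$. For large $k$, property (a) follows from Lemma \ref{compare}, (b) from \eqref{min}, and (c) from the weak* convergence.

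Set $\Omega_1:=\Omega$. Given $\Omega_l$, Vitali's theorem provides a finite family $\E_l$ of good cells of order $l$ whose balls $x+\rho B$ are disjoint, lie in $\Omega_l$, and cover half of its measure. Put $\Omega_{l+1}:=\Omega_l\setminus\bigcup_{E\in\E_l}\overline E$. The measures $|\Omega_l|$ decrease geometrically, so the chosen cells cover almost all of $\Omega$. Their mixtures define $\chi^\eta\in\X(\Omega)$, and $\chi^\eta\wto\theta$ as $\eta\to0$ by (c). Along a sequence $\eta\to0$, the functions $W_{\chi^\eta}$ have an effective density $f$.

\smallskip\noindent\textbf{Step 2: $f\le W^*$.} Given $\xi$ and an open set $U\subseteq\Omega$, glue almost minimizers for (b) in the cells contained in $U$, and use $\ell_\xi$ elsewhere. By Poincar\'e's inequality these maps tend to $\ell_\xi$ in $L^1(U)$. The measure of the part of $U$ not covered by those cells tends to $0$. Hence $\int_Uf(x,\xi)\,dx\le\int_UW^*(x,\xi)\,dx$, and so $f(\cdot,\xi)\le W^*(\cdot,\xi)$ a.e.

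\smallskip\noindent\textbf{Step 3: $f=W^*$.} Let $u\in W^{1,1}(\Omega)$ and $T:=\int_\Omega(1+|\nabla u|)$. Choose $L$ such that $\int_{\Omega_{L+1}}(1+|\nabla u|)\le\eta T$. Set $u_0:=u$. For $l=1,\dots,L$, obtain $u_l$ from $u_{l-1}$ by applying the rescaled Lemma \ref{remove} to $\partial E$, for every $E\in\E_l$. These modifications take place in disjoint balls. If $A_l$ is the union of the corresponding sets $A$, then
\[
|A_l|\le2^{-l}\eta|\Omega|,\qquad\int_{A_l}\big(|\nabla u_l|+|u_l-u_{l-1}|\big)\le2^{-l}\eta\int_\Omega|\nabla u_{l-1}|.
\]
By induction $\|\nabla u_l\|_{L^1}\le3T$. Put $A:=\bigcup_{l\le L}A_l$. Then $u_L=u$ outside $A$. At a.e.\ point of $A$ we have $\nabla u_L=\nabla u_l$, where $l$ is the last index such that $A_l$ contains the point. Thus
\[
\int_A\big(1+|\nabla u_L|+|u_L-u|\big)\le C\eta T.
\]
Now apply (a) to $u_L$ in each cell of $\E_1,\dots,\E_L$, and keep $u_L$ on $\Omega_{L+1}$. The sets $E\setminus(x+\rho D'_l)$ lie in $A$, so the resulting map $v$ satisfies
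\[
I_{W^*}(v,\Omega)\le I_{W_{\chi^\eta}}(u,\Omega)+C\eta T,\qquad\|v-u\|_{L^1}\le C\eta T.
\]
The second inequality follows from the first, coercivity, and Poincar\'e's inequality in the cells.

Apply this to a recovery sequence for $\ell_\xi$. The lower semicontinuity of $I_{W^*}(\cdot,\Omega)$ gives $\int_\Omega W^*(x,\xi)\,dx\le\int_\Omega f(x,\xi)\,dx$. Together with Step 2, this proves $f=W^*$.
\end{proof}

\section{Some counter-examples}\label{ce}

\noindent The first example explains the form of Theorem \ref{linear}.

\begin{example}\label{thin}
Let $m=1$, $\Omega=Q$, $W^{(1)}(\xi):=|\xi|$ and $W^{(2)}(\xi):=2|\xi|$. Let $\chi_k$ place the first phase in $\{x_n<1/k\}$ and the second one elsewhere. The effective density is $W^{(2)}$, while $(W_{\chi_k})_\ho(e_n)=1$ for all $k$. So Theorem \ref{cont} fails for $p=1$, and $\Gh_{(0,1)}$ is strictly larger than $G_{(0,1)}=\{W^{(2)}\}$.

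Next let $O\subset(0,1)$ be open and dense, with $|O|<1$. Set $W^*(x,\cdot):=W^{(1)}$ if $x_n\in O$, and $W^*(x,\cdot):=W^{(2)}$ otherwise. Then $W^*(x,\cdot)\in P_{\theta(x)}$ for the obvious choice of $\theta$. The function $u(x)=x_n$ has energy $2-|O|>1$. But it is a uniform limit of nondecreasing Lipschitz functions of $x_n$ with derivative supported in $O$ and energy $1$. So lower semicontinuity is not automatic in Theorem \ref{linear} (ii).
\end{example}

We finally show that locality fails without \eqref{R}. We need an estimate that limits the concentration of gradients close to multiples of the identity $\mathrm{Id}$. The use of a weak type inequality for this purpose goes back to {\sc Allard} \cite{Ad}. Fix $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$ and $\int\psi=1$.

\begin{lemma}\label{conf}
There is an absolute constant $C$ with the following property. If $u\in W^{1,1}((0,1)^2;\R^2)$ and $\nabla u=t\,\mathrm{Id}+e$, with $t\ge0$ measurable, then
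\[
\int_Qt\,\psi(x_1)\,dx\le C\int_Q|e|\,dx+C\Big(\int_Q\sqrt t\,dx\Big)^2.
\]
\end{lemma}

\begin{proof}
Identify $u$ with $u_1+iu_2$, so that $|\bar\partial u|+|\partial u-t|\le C|e|$. Let $\Psi(x):=\psi(x_1)\psi(x_2)$. We first show that
\begin{equation}\label{beur}
\Big|\int_Q\Psi\,\partial u\Big|\le C\int_Q|\bar\partial u|+C\Big(\int_Q|\partial u|^{1/2}\Big)^2.
\end{equation}
By density we may assume $u\in C^\infty(\overline Q)$. Let $w$ be the Cauchy transform of $1_Q\bar\partial u$. Then $H:=\partial(u-w)$ is holomorphic in $Q$, and
\[
\int_Q|w|+\Big(\int_Q|\partial w|^{1/2}\Big)^2\le C\int_Q|\bar\partial u|.
\]
The bound on $\partial w$ follows from the weak type $(1,1)$ of the Beurling transform \cite[Chapter 4]{AIM}. Integrating by parts, $|\int\Psi\,\partial w|\le C\int_Q|\bar\partial u|$. Since $|H|^{1/2}$ is subharmonic, $|H|\le C(\int_Q|H|^{1/2})^2$ on the support of $\Psi$. These bounds give \eqref{beur}. Hence the lemma holds with $\Psi$ in place of $\psi(x_1)$.

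Now the function
\[
x_2\mapsto\int_0^1\partial_1u_1\,\psi(x_1)\,dx_1=-\int_0^1u_1\,\psi'(x_1)\,dx_1
\]
has oscillation at most $C\int_Q|\partial_2u_1|\le C\int_Q|e|$. So its integrals against $1$ and against $\psi(x_2)$ differ by at most $C\int_Q|e|$. Since $\partial_1u_1=t+e_{11}$, the lemma follows.
\end{proof}

\begin{example}\label{counter}
For $n=2$, $m=4$ and $p=1$, there are two Lipschitz phases $W^+,W^-\in\F(\alpha,1)$ and a function $W^*\in\G_{(1/2,1/2)}$ that does not belong to $\Gh_\theta$ for any $\theta$.
\end{example}

\begin{proof}
Define $a_1:=1$, $a_{k+1}:=4k^9a_k^2$ and
\[
\T:=\{0\}\cup\bigcup_{k\ge1}[a_k,ka_k],\qquad A_\pm:=\diag(\pm1,1),\qquad\xi_0:=\diag(0,1).
\]
Let $\Lambda\ge1$ be a constant to be chosen later. For $\xi,\xi'\in\R^{2\times2}$, with the Frobenius norm, set
\begin{gather*}
V^\pm(\xi):=|\xi|+\Lambda\dist\big(\xi,[0,\infty)A_\pm\big),\qquad Y^\pm(\xi):=|\xi|+\Lambda\dist(\xi,\T A_\pm),\\
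W^\pm(\xi,\xi'):=V^\pm(\xi)+Y^\pm(\xi').
\end{gather*}
The idea is that a periodic mixture can reach the large strains at which $Y^\pm$ behaves like $V^\pm$. A suitable sequence of mixtures has useful strains only in the gaps of $\T$.

\smallskip\noindent\textbf{Step 1: periodic mixtures.} We claim that $g(\xi_0,0)=g(0,\xi_0)$ for every $g\in\Gh_\theta$. It is enough to show that $(V_\chi)_\ho(\xi_0)=(Y_\chi)_\ho(\xi_0)$ for every $\chi\in\X(Q)$. One inequality follows from $V^\pm\le Y^\pm$.

For the other one, let $T_k:=\sqrt k\,a_k$. Since $\T/T_k\supseteq[k^{-1/2},k^{1/2}]$, we have $Y^\pm(T_k\xi)/T_k\to V^\pm(\xi)$ for every $\xi$. The function $(Y_\chi)_\ho$ is rank-one convex and vanishes at $0$. So, for every $\phi\in W^{1,1}_{\rm per}(jQ)$, dominated convergence gives
\[
(Y_\chi)_\ho(\xi_0)\le\frac{(Y_\chi)_\ho(T_k\xi_0)}{T_k}\le\fint_{jQ}\frac{Y_\chi(y,T_k(\xi_0+\nabla\phi))}{T_k}\,dy\to\fint_{jQ}V_\chi(y,\xi_0+\nabla\phi)\,dy.
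\]
This proves the claim.

\smallskip\noindent\textbf{Step 2: the microstructure.} For $k\ge2$ put $h_k:=1/(k^2a_k)$ and $w_k:=1/(2k^4a_k)$. Let $L_k\subset Q$ be the union of the $k$ layers $\{0<x_2-b/k<h_k/k\}$, $b=0,\dots,k-1$. Each layer has thickness $2kw_k$, and $|L_k|=h_k$. Fill $L_k$ with vertical stripes of width $w_k$, occupied alternately by the phases $+$ and $-$, starting with $+$. Divide the region above each layer into two horizontal strips of equal thickness, one for each phase.

The resulting mixture $\chi_k$ is $\frac1k$-periodic and has volume fractions $(1/2,1/2)$. Along a subsequence, $\{W_{\chi_k}\}$ has an effective density $W^*$. It is independent of $x$ because the periods tend to zero. Thus $W^*\in\G_{(1/2,1/2)}$.

Consider the map with components
\[
u_1:=\frac{\dist(x_1,2w_k\Z)}{h_k}\,\zeta(x_2),\qquad u_2:=\frac1{h_k}\int_0^{x_2}1_{L_k}(x_1,s)\,ds.
\]
Here $\zeta$ vanishes outside the layers, and increases linearly to $1$ within distance $w_k$ of their horizontal sides. These maps tend to $\ell_{\xi_0}$ uniformly, and $\nabla u=0$ outside $L_k$. In $L_k$ we have $\nabla u=A_\pm/h_k$ in the phase $\pm$, except on a set of measure $h_k/k$ where $|\nabla u|\le2/h_k$. Hence $I_{V_{\chi_k}}(u,Q)\le\sqrt2+2(1+\Lambda)/k$, and so $W^*(\xi_0,0)\le\sqrt2$.

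\smallskip\noindent\textbf{Step 3: the lower bound.} Let $u\in\ell_{\xi_0}+W_0^{1,1}(Q;\R^2)$ and $E:=I_{Y_{\chi_k}}(u,Q)$. Write $\nabla u=tA_\pm+e$ in the phase $\pm$, where $t(x)\in\T$ realizes the distance in the definition of $Y^\pm$. Then $\int_Q|e|\le E/\Lambda$ and $\int_Qt\le E$. In this step $C$ is an absolute constant.

Let $\psi_k(x_1)$ be the $w_k$-periodic extension of $\psi(x_1/w_k)$. Integrating $\partial_2u_2$ along vertical lines, we get
\[
1=\int_Q\psi_k\,\partial_2u_2\le\int_Qt\,\psi_k+\frac{CE}\Lambda.
\]
A horizontal line that avoids $L_k$ lies in a single phase, and $\partial_1u_1=\pm t+e_{11}$ has integral zero along it. Therefore $\int_{Q\setminus L_k}t\le E/\Lambda$.

The set $L_k$ consists of squares $R$ of side $w_k$, each contained in a single phase. At every point, either $t\le ka_k$ or $t\ge a_{k+1}=k/w_k^2$. Hence $\sqrt t\le\sqrt{ka_k}+tw_k/\sqrt k$. We apply the rescaled Lemma \ref{conf} to $(\pm u_1,u_2)$:
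\[
\int_Rt\,\psi_k\le C\int_R|e|+\frac C{|R|}\Big(\int_R\sqrt t\Big)^2\le C\int_R|e|+Cka_k|R|+\frac Ck\Big(\int_Rt\Big)^2.
\]
Summing over the squares and using $ka_kh_k=1/k$, we arrive at
\[
1\le C_0\Big(\frac E\Lambda+\frac{1+E^2}k\Big)
\]
with an absolute constant $C_0\ge1$. Choose $\Lambda:=4C_0$. Then $E\le2$ is impossible for large $k$. By Remark \ref{std} (ii), it follows that
\[
W^*(0,\xi_0)\ge2>\sqrt2\ge W^*(\xi_0,0).
\]
By Step 1, $W^*\notin\Gh_\theta$ for any $\theta$.
\end{proof}

\begin{remark}
By Remark \ref{std} (iii), the phases in Example \ref{counter} can be replaced by their quasiconvex envelopes. Thus quasiconvexity cannot take the place of \eqref{R} in Theorem \ref{linear}.
\end{remark}

\end{document}
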